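# Hydrothermal surface waves down to zero Biot number: the range of the Kuramoto–Sivashinsky equation and its finite-amplitude replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long surface waves on a thermocapillary return flow with large surface tension number $S$. The Kuramoto–Sivashinsky equation, with a corrected nonlinear coefficient, governs them when the Biot number is $B\sim S^{-s}$ with $s<1/3$. For $s\ge 1/3$, and for $B=0$, it is replaced by a system for depth and temperature in which the deformation is of order one. Both descriptions are justified by error estimates for the full free-boundary problem, in the unstable regime. For an insulated surface, small disturbances grow to an amplitude independent of $S$, and the reduced system admits neither traveling waves nor bounded chaos.

## I. Introduction

A temperature gradient along the free surface of a liquid layer drags the surface toward the cold side. If there is no net transport of liquid, a return flow is set up underneath. Smith and Davis showed that this state has convective [1] and surface-wave [2] instabilities. Kraenkel, Pereira and Manna [3] took the second into the weakly nonlinear range and obtained the Kuramoto–Sivashinsky (KS) equation. Their derivation is formal. Its antidiffusion coefficient also diverges as $B\to0$, so it does not cover a surface that exchanges little heat with the gas.

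Here we construct the nonlinear long-wave theory for $B=0$ and for every scaling $B\sim S^{-s}$, $s\ge0$. We find that the KS description ends at $s=1/3$, and that its nonlinear coefficient is $2$ rather than the $5/4$ of Ref. [3]. Beyond that point the surface temperature is an independent field and the waves have finite amplitude. We prove that both reduced problems approximate exact solutions of the Navier–Stokes and heat equations. The proof requires the Reynolds and Marangoni numbers to lie below a bound independent of $S$. This restriction does not remove the long-wave instability.

Coupled depth–temperature equations at small Biot number were derived formally by Shklyaev, Alabuzhev and Khenner [4] for a layer at rest heated from below. The closest rigorous results concern stable isothermal films. Ueno and Iguchi [5] justified Burgers-type equations for an inclined film well below the critical Reynolds number, and left the KS case open. Purely capillary films with large depth variations were treated by Günther and Prokert [6] for Stokes flow, and by Yu [7] with inertia.

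## II. Mathematical Formulation

We use the units of Ref. [3], with Reynolds number $R$ and Marangoni number $M$, and put
$$\Gamma=S/R,\qquad b=B/M .$$
The liquid fills $0<z<h(x,t)$, with velocity $\mathbf u=(u,w)$ and temperature $\theta$. Let $D=\partial_t+\mathbf u\cdot\nabla$ and $\Sigma(\mathbf u,p)=-pI+\nabla\mathbf u+\nabla\mathbf u^T$. Then
$$\nabla\cdot\mathbf u=0,\qquad R\,D\mathbf u=\nabla\cdot\Sigma-\tfrac32\mathbf e_x,\qquad M\,D\theta=\Delta\theta . \tag{1}$$
A subscript $\mathrm s$ denotes a value at $z=h$. Put $\Theta=\theta_{\rm s}$, $\mathbf n=(-h_x,1)$, $N=|\mathbf n|$ and $\mathbf t=(1,h_x)/N$. On the surface,
$$h_t=\mathbf u\cdot\mathbf n,\quad \frac{\mathbf n\cdot\Sigma\mathbf n}{N^2}=\Gamma\Big(\frac{h_x}{N}\Big)_x,\quad \mathbf t\cdot\Sigma\mathbf n=-\Theta_x,\quad \mathbf n\cdot\nabla\theta+BN(\Theta+x)=0, \tag{2}$$
and on the plate,
$$\mathbf u=0,\qquad\theta_z=0. \tag{3}$$
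The return flow is
$$h=1,\quad u=\tfrac34z^2-\tfrac12z,\quad w=p=0,\quad \theta=-x+M\big[\tfrac1{16}(1-z^4)-\tfrac1{12}(1-z^3)\big].$$

As in the perturbation equations of Refs. [2,3], the basic surface is treated as flat, and the surface tension varies only in the tangential stress. Thus $p$ is the departure from the basic pressure $3x/2$. The flat state is exact when that pressure is balanced by the gas, or replaced by a uniform body force. The fields $h,\mathbf u,p,\theta+x$ have period $L/\epsilon$.

We fix $R,M,b_0>0$ and let $\Gamma\to\infty$ with $b=b_0\Gamma^{-s}$, where $s=\infty$ means $B=0$. We set
$$\delta=\Gamma\epsilon^3,\qquad \tau=\epsilon\delta t,$$
and choose the wavenumber scale $\epsilon$ as follows.

| Regime | $\epsilon$ | Growth rate $\epsilon\delta$ | Deformation |
|---|---|---|---|
| Strong cooling, $0\le s<\frac13$ | $(b\Gamma)^{-1/2}$ | $(b^2\Gamma)^{-1}$ | $\delta=\epsilon/b$ |
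| Weak cooling, $\frac13\le s\le\frac45$ | $\Gamma^{-(2+s)/7}$ | $\Gamma^{-(1+4s)/7}$ | $1$ |
| Weak cooling, $\frac45\le s\le\infty$ | $\Gamma^{-2/5}$ | $\Gamma^{-3/5}$ | $1$ |

For weak cooling, $\delta\le1$, $\nu=\epsilon/\delta^2\le1$ and $\beta=b/(\epsilon\delta^2)\le b_0$.

Constants denoted by $C$ or implied by $\lesssim$ are independent of $\Gamma$. A smooth coefficient is called $O(\rho)$ if it and its $z$ derivatives are $\lesssim\rho$, and each $x$ or $t$ derivative gains a factor $\epsilon$.

## III. Perturbation Theory

We first eliminate $z$ by a long-wave expansion of Benney's type [8]. Write $\mathbf u=\operatorname{curl}\psi=(\psi_z,-\psi_x)$, $Q=\psi_{\rm s}$, $g=-\Theta_x$ and $\theta=\Theta+\tilde\theta$. Suppose that $h,1/h,Q,g,\Theta_t$ are $O(1)$ and satisfy the kinematic condition $h_t+Q_x=0$. The vorticity and heat equations are
$$\psi_{zzzz}=R\,D\Delta\psi-2\psi_{xxzz}-\psi_{xxxx},\qquad \tilde\theta_{zz}=M(\Theta_t-g\psi_z+D\tilde\theta)+g_x-\tilde\theta_{xx}.$$
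At $z=0$ we impose $\psi=\psi_z=\tilde\theta_z=0$. At $z=h$ we impose
$$\psi=Q,\qquad\tilde\theta=0,\qquad (1-h_x^2)(\psi_{zz}-\psi_{xx})-4h_x\psi_{xz}=Ng .$$
We solve for $\psi$, and then for $\tilde\theta$, by iteration, taking the terms with $x$ or $t$ derivatives from the previous iterate. Each step gains a factor $\epsilon$ and gives polynomials in $z$. With $y=z/h$,
$$\psi=\tfrac14gh^2y^2(y-1)+\tfrac12Qy^2(3-y)+O(\epsilon),\qquad \tilde\theta_z=M(z\Theta_t-g\psi)+O(\epsilon). \tag{4}$$

Define $p$ by the vertical momentum equation and the normal stress. The $z$ derivative of the horizontal momentum equation is then the vorticity equation, so it suffices to impose the former at $z=0$. The thermal surface condition may be replaced by the depth-integrated heat balance. To any order in $\epsilon$, two equations remain:
$$Q=\tfrac12gh^2-\tfrac12h^3+\tfrac13\Gamma h^3h_{xxx}+\epsilon Q_1, \tag{5}$$
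$$h\Theta_t+Q\Theta_x+\partial_t\!\int_0^h\!\tilde\theta\,dz+\partial_x\!\int_0^h\!\Big(u\tilde\theta-\frac{\theta_x}M\Big)dz+bN(\Theta+x)=0. \tag{6}$$
Here $Q_1=O(1)$ depends smoothly on $h,Q,g$ and finitely many of their scaled derivatives. It vanishes for constant fields, and its leading part is inertial.

### A. Strong cooling

Put $\xi=\epsilon(x+t/2)$ and
$$h=1+\delta H,\quad H=P_\xi,\quad Q=-\tfrac12\delta H-\delta^2P_\tau,\quad \Theta=-x+\delta\vartheta/b,$$
with $P$ and $\vartheta$ periodic in $\xi$. The kinematic condition holds identically.

By (4), the velocity disturbance is $-\frac32z(h-1)$ to leading order, and $Du=(\frac38z^2-\frac34z)h_x+O(\epsilon\delta^2)$. Hence
$$\epsilon Q_1=-R\int_0^1(z-\tfrac12z^2)\,Du\,dz+O(\delta^3)=\tfrac1{10}Rh_x+O(\delta^3).$$
Equations (5) and (6) become
$$P_\tau-H^2-\tfrac12\vartheta_\xi+\tfrac1{10}bRH_\xi+\tfrac13H_{\xi\xi\xi}=O(\delta),\qquad \vartheta+\tfrac12H=O(\delta). \tag{7}$$
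Dropping the remainders gives
$$H_\tau-2HH_\xi+\big(\tfrac14+\tfrac1{10}bR\big)H_{\xi\xi}+\tfrac13H_{\xi\xi\xi\xi}=0. \tag{8}$$
In laboratory variables this reads
$$h_t-\big[\tfrac12+2(h-1)\big]h_x+\Big(\frac M{4B}+\frac R{10}\Big)h_{xx}+\frac S{3R}h_{xxxx}=0 .$$

The linear terms are those of Refs. [2,3]. The factor $2$ can be checked on the flux $(h^2-h^3)/2$, familiar from thermally driven films [9], whose derivative is $-\frac12-2(h-1)+\cdots$. The wave heights of Ref. [3] must therefore be multiplied by $5/8$.

### B. Weak cooling

The first two terms of (5) cancel whenever $g=h$, whatever the depth. This suggests taking the temperature nearly proportional to the mass coordinate $m$. Put $\xi=\epsilon x$ and
$$h=m_\xi,\quad Q=\delta q,\quad q=-m_\tau,\quad \Theta=(\delta\vartheta-m)/\epsilon,$$
with $m-\xi$ and $\vartheta$ periodic. Then
$$g=h-\delta\vartheta_\xi,\qquad h\Theta_t+Q\Theta_x=\delta^2(h\vartheta_\tau+q\vartheta_\xi).$$
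By (4), $\int u\tilde\theta\,dz=-\int\psi\tilde\theta_z\,dz=Mh\int\psi^2dz+O(\delta)$. Since $\int_0^1y^4(1-y)^2dy=1/105$, the heat flux in (6) is $J(h)+O(\delta)$, where
$$J(h)=\frac{h^2}M+\frac{Mh^8}{1680}.$$
Its two terms represent conduction and Taylor dispersion [10]. Divide (5) by $\delta$ and (6) by $\delta^2$. Up to remainders $O(\epsilon/\delta)$, we obtain
$$\boxed{\begin{aligned}&h=m_\xi,\qquad -m_\tau=q=\tfrac13h^3h_{\xi\xi\xi}-\tfrac12h^2\vartheta_\xi,\\ &h\vartheta_\tau+q\vartheta_\xi+\nu J(h)_\xi+\beta(\xi-m+\delta\vartheta)=0 .\end{aligned}} \tag{9}$$
No smallness of $h-1$ has been assumed.

For disturbances proportional to $e^{i\alpha x+\lambda t}$, system (9) gives
$$\big(\lambda+\tfrac13\Gamma\alpha^4\big)(\lambda+b)=\tfrac i2\alpha\big[b+J'(1)\alpha^2\big]. \tag{10}$$
Expanding in $\lambda/b$ recovers the small-$b$ form of the KS growth rate, $\alpha^2/4b-\Gamma\alpha^4/3$. This expansion is unavailable for $s\ge1/3$. For $s>1/3$, the KS formula at $\alpha\sim\epsilon$ exceeds the rate $\epsilon\delta$ by a factor $\gtrsim\delta^{-3}\to\infty$.

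### C. Higher orders

With their remainders, (7) and (9) both have the form $\mathcal P(U)=\varpi\mathcal A(U)$. Here $\varpi=\delta$ or $\epsilon/\delta$, respectively, is bounded by a positive power of $\epsilon$. The expression $\mathcal A$ is smooth in finitely many derivatives of $U$, uniformly in $\Gamma$.

Let $U_0$ be a smooth solution of $\mathcal P(U_0)=0$ on $[0,\tau_0]$. The linearization $\mathcal P'(U_0)$ is invertible on smooth functions, with zero initial data for its evolution equations:

- For (7), elimination of $\vartheta$ leaves a parabolic equation.
- For (9), use the variations $m'$ and $\varrho=\vartheta'-\vartheta_\xi m'/h$. Then $m'_\tau+\frac13h^3m'_{\xi\xi\xi\xi}$ is a combination of $\varrho_\xi,m',m'_\xi$, and $h\varrho_\tau+q\varrho_\xi$ is a combination of $\varrho,m',m'_\xi,m'_{\xi\xi}$. The $H^k\times H^k$ energy estimate closes, because the dissipation controls $m'$ in $H^{k+2}$.

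Each step of the iteration
$$U_{i+1}=U_i-\mathcal P'(U_0)^{-1}\big[\mathcal P(U_i)-\varpi\mathcal A(U_i)\big]$$
reduces the residual by a factor $\varpi$. Thus for every $n$ we have an approximate solution of (1)–(3), with residual $O(\epsilon^n)$ and $U=U_0+O(\varpi)$. It satisfies incompressibility, the kinematic condition and (3) exactly.

## IV. Error Estimates

We now show that an exact solution lies near this approximation. Following a familiar strategy [11], we invert the linearized problem with the loss of a fixed power of $\epsilon$, and then take $n$ large.

In this section $h,\mathbf u,\theta$ denote the approximate solution, and $0\le t\le\tau_0/(\epsilon\delta)$. We assume that the fields associated with $U_0$ satisfy
$$h,\quad 1/h,\quad |Q|,\quad |g|,\quad b|\Theta+x|\ \le K. \tag{11}$$
Constants $C_K,c_K$ depend on $K$ alone. For $R,M\le1$ and large $\Gamma$, (4) and (6) give $|\nabla\mathbf u|+|\tilde\theta|\le C_K$.

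Put $\bar u=Q/h$, $\bar D=\partial_t+\bar u\partial_x$, $j=g/h$ and $a=N^{-3}$. In both regimes $a=1+O(\epsilon^2)$, $p_z=O(\epsilon)$, and
$$\bar u,\quad j-1,\quad \psi-\tfrac14z^2(z-h)\ =O(\delta).$$

The linearized problem $\mathcal LW=(\mathbf f,d,f_\theta,k,\mathbf G,G_\theta)$, for a disturbance $W=(\mathbf v,\pi,T,\eta)$ of $(\mathbf u,p,\theta,h)$, is
$$R(D\mathbf v+\mathbf v\cdot\nabla\mathbf u)-\nabla\cdot\Sigma(\mathbf v,\pi)=\mathbf f,\qquad \nabla\cdot\mathbf v=d,\qquad DT+\mathbf v\cdot\nabla\theta-\Delta T/M=f_\theta .$$
On the plate $\mathbf v=0$ and $T_z=0$. On the surface,
$$\begin{aligned}&\eta_t+(u_{\rm s}\eta)_x-\mathbf v\cdot\mathbf n=k,\\ &\Sigma(\mathbf v,\pi)\mathbf n-\Gamma(a\eta_x)_x\mathbf n+\big(\partial_xT_{\rm s}+\tfrac32\eta\big)\mathbf t+O(\delta)\eta+O(1)\eta_x=\mathbf G,\\ &\mathbf n\cdot\nabla T/M+bNT-\big[g(u_{\rm s}-\bar u)+e\big]\eta-c\,\eta_x=G_\theta .\end{aligned}$$
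We have used $u_{zz}=\frac32+O(\delta)$ and $\theta_{zz}/M=\bar D\Theta-g(u-\bar u)+O(\epsilon)$. Here $c=O(1)$. The coefficient $e=-\bar D\Theta-bN\theta_z+O(\epsilon)$ is $O(\delta^2)$ for weak cooling and $O(\delta)$ for strong cooling. All initial data vanish.

### A. The energy estimate

Suppose first that $d=\mathbf G=G_\theta=0$. Unlabeled norms are $L^2$ norms over one period. We will prove that, for some fixed $n_0$,
$$\sup_t\big(\|\mathbf v\|^2+\|T\|^2+\|\eta\|^2\big)\lesssim\epsilon^{-n_0}\!\int\!\mathcal D\,dt,\qquad \mathcal D=\|\mathbf f\|^2+\|f_\theta\|^2+\|k\|_{H^1}^2 . \tag{12}$$
We need an energy that grows no faster than the rate $\epsilon\delta$. To find it, we subtract the velocity and temperature that follow the long-wave part of $\eta$.

**Decomposition.** Let $\iota=1$ for weak cooling and $\iota=0$ for strong cooling. Put $\ell=(2\iota-3)/4$ and $\mu=\mu_0\epsilon/\delta\le1$, where $\mu_0$ is a small constant. Define
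$$\eta^\flat=(1-\mu^{-2}\partial_x^2)^{-1}\eta,\qquad \eta^\sharp=\eta-\eta^\flat=-\mu^{-2}\eta^\flat_{xx},$$
$$\mathbf v=\operatorname{curl}(\ell z^2\eta^\flat)+\mathbf v^*,\qquad T=r(x,t)+Z\eta^\flat+T^* .$$
The profile $Z$ is determined by
$$Z_{zz}=-M\big[\iota(u-\bar u)+2\ell gz\big],\qquad Z_z|_{z=0}=0,\qquad\int_0^hZ\,dz=0 .$$
The kinematic condition becomes
$$\eta_t+Q'_x=k,\qquad Q'=c_1\eta+c_2\eta^\sharp+\int_0^hv_1^*\,dz, \tag{13}$$
with $c_1=u_{\rm s}+\ell h^2=\frac12(\iota-1)+O(\delta)$ and $c_2=-\ell h^2$.

The function $r$ vanishes initially and solves
$$h\bar Dr+bNr=g(Q'-\bar u\eta)+F, \tag{14}$$
$$F=[e+O(\epsilon)]\eta-[bNZ_{\rm s}+O(\epsilon)]\eta^\flat+O(1)\eta^\flat_x .$$
The unspecified coefficients in $F$ are fixed in the temperature step below. We also put
$$\phi=r_x+j(\eta^\sharp+\iota\eta^\flat),\qquad \omega=br-c_*\eta^\flat,$$
where $c_*$ is the value of $-\frac12-bZ_{\rm s}$ for the flat layer.

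The energy is
$$\mathcal E=\|\mathbf v^*\|^2+\|T^*\|^2+\Gamma\|\eta_x\|^2+\frac\delta\epsilon\|\langle\eta\rangle\|^2+\mathcal E_r,$$
where $\langle\eta\rangle$ is the mean of $\eta$, and
$$\mathcal E_r=\frac{\|\phi\|^2}{\epsilon\delta}+\epsilon\delta\|r\|^2\quad(\iota=1),\qquad \mathcal E_r=\frac{\|\phi\|^2+\|\omega\|^2}b\quad(\iota=0).$$
Finally, set
$$Y^2=\epsilon\delta\,\mathcal E+\epsilon^{-6}\mathcal D,\qquad V=\|\mathbf v^*\|_{H^1},$$
$$\mathcal G=\Gamma\mu\!\int\!\eta_x\eta^\sharp_x\,dx=\Gamma\mu\big(\|\eta^\sharp_x\|^2+\mu^2\|\eta^\sharp\|^2\big).$$
Terms of size $Y^2$ are admissible in the energy inequality. Poincaré's inequality, the symbol of $\eta\mapsto\eta^\flat$, and (13) give
$$\begin{gathered}\delta\|\eta\|+\|\eta^\sharp\|_{H^1}\lesssim Y,\qquad \epsilon\|\eta\|+\|\eta_x\|+\|\eta^\flat_x\|_{H^2}\lesssim\mu Y,\\ \|\eta^\flat_t\|_{H^1}\le\mu(CY+C_KV),\qquad \|r_x+\iota\eta^\flat\|\le\|\phi\|+CY .\end{gathered} \tag{15}$$
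If $\zeta_2=0$ on the plate, integrating the Jacobian of $(\zeta_1,\zeta_2)$ over the layer gives
$$\Big|\int(\partial_x\zeta_{1\rm s})\,\zeta_{2\rm s}\,dx\Big|\le\|\nabla\zeta_1\|\,\|\nabla\zeta_2\| . \tag{16}$$

**Temperature.** Multiply the heat equation by $T^*$ and integrate by parts. Use $\mathbf v\cdot\nabla\theta=-gv_1+\mathbf v\cdot\nabla\tilde\theta$. Since $\tilde\theta_{\rm s}=0$,
$$\int T^*\mathbf v^*\cdot\nabla\tilde\theta=-\int\tilde\theta\,\mathbf v^*\cdot\nabla T^* .$$
In the horizontal conduction term, $r_x+\iota\eta^\flat$ and $(Z\eta^\flat)_x$ are bounded by (15). The remaining part is
$$-\frac\iota M\int\eta^\flat T^*_x=\frac\iota M\Big(\int\eta^\flat_xT^*+\int h_x\eta^\flat T^*_{\rm s}\,dx\Big).$$
The surface term $(c\eta^\sharp)_xT^*_{\rm s}$ contributes $\lesssim Y\|\nabla T^*\|$, by (16).

In all other source terms, write $T^*=T^*_{\rm s}+(T^*-T^*_{\rm s})$. Both $u-\bar u$ and $Z$ have zero vertical mean. The coefficient of $T^*_{\rm s}$ is therefore $h\bar Dr+bNr-g(Q'-\bar u\eta)-F$, with $F$ of the stated form. This fixes $F$, and the coefficient vanishes by (14).

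By the equation for $Z$, the coefficient of $T^*-T^*_{\rm s}$ is
$$\bar Dr+(u-\bar u)(r_x+\iota\eta^\flat)+Z\eta^\flat_t-gv_1^*+O(\epsilon)\eta^\flat+O(1)\eta_x^\flat .$$
Since $\|T^*-T^*_{\rm s}\|\le C_K\|T^*_z\|$ and $\|f_\theta\|\|T^*\|\lesssim Y^2$, we obtain
$$\frac d{dt}\|T^*\|^2+\frac1M\|\nabla T^*\|^2\le C_KM\big(V^2+\|\bar Dr\|^2\big)+\frac{C_K}M\|\phi\|^2+CY^2 . \tag{17}$$

**Velocity.** The choice of $\ell$ cancels the leading tangential stress, because
$$r_x+\tfrac32\eta+2\ell\eta^\flat=(r_x+\iota\eta^\flat)+\tfrac32\eta^\sharp .$$
Thus $\mathbf v^*$ solves the linearized momentum equation with a force $\mathbf f^*$ and surface stress $\Gamma(a\eta_x)_x\mathbf n-(\partial_xT^*_{\rm s})\mathbf t+\mathbf G^*$. By (15),
$$\|\mathbf f^*\|+\|\mathbf G^*\|\le CY+C_K(\mu V+\|\phi\|).$$

Multiply by $\mathbf v^*$ and use $\mathbf v^*\cdot\mathbf n=\eta_t+(c_1\eta+c_2\eta^\sharp)_x-k$. The capillary transport terms are estimated with the identity
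$$\int(a\zeta_x)_x(c_i\zeta)_x\,dx=\int\big[\tfrac12(ac_i)_x-2ac_{i,x}\big]\zeta_x^2\,dx-\int ac_{i,xx}\zeta\zeta_x\,dx .$$
Since $c_{1,x}=O(\epsilon\delta)$, the $c_1$ term contributes $\lesssim Y^2$.

For the $c_2$ term, apply the identity to $\zeta=\eta^\sharp$, and use $\eta^\flat_{xx}=-\mu^2\eta^\sharp$ in the cross term. The result is $\lesssim Y^2+\mu^{-1}\sup|c_{2,x}|\,\mathcal G$. Here $c_{2,x}$ is $O(\epsilon)$ for weak cooling and $O(\epsilon\delta)$ for strong cooling, so this is $\lesssim Y^2+\iota\mathcal G$.

Korn's inequality holds with a constant $C_K$, as one sees by applying it to pieces of unit length. Using (16) for the thermocapillary stress, we find for small $R$ and $\mu$ that
$$\frac d{dt}\Big(R\|\mathbf v^*\|^2+\Gamma\!\int\! a\eta_x^2\,dx\Big)+c_KV^2\le C_K\big(\|\nabla T^*\|^2+\|\phi\|^2\big)+C(Y^2+\iota\mathcal G). \tag{18}$$

**The slow temperature.** Equations (13) and (14) imply that $\Phi=r_x+j\eta$ satisfies
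$$\Phi_t+(\bar u\Phi)_x=j_x(Q'-\bar u\eta)+\eta\bar Dj+jk+\Big(\frac{F-bNr}h\Big)_x . \tag{19}$$
The derivative of $Q'$ has cancelled, which allows the estimate to close in both regimes.

*Weak cooling.* Here $\Phi=\phi$, $j_x=O(\epsilon\delta)$ and $\bar Dj=O(\epsilon\delta^2)$. Also $b\lesssim\epsilon\delta^2$, $\|\phi\|\le Y$ and $\|Q'\|_{H^1}\lesssim Y+V$. Since $\epsilon\le\delta^2$,
$$\|\eta^\flat_{xx}\|^2\le\mu\mathcal G/\Gamma\lesssim(\epsilon\delta)^2\mathcal G .$$
The right side of (19) therefore has norm $\lesssim\epsilon\delta(Y+V+\mathcal G^{1/2})$. Together with (14), this gives
$$\|\bar Dr\|\le C_KV+CY,\qquad \frac{d\mathcal E_r}{dt}\lesssim Y(Y+V+\mathcal G^{1/2}). \tag{20}$$

To control $\mathcal G$ we use a compensating functional, in the spirit of Ref. [12]. Test the equation for $\mathbf v^*$ with $\boldsymbol\chi=\operatorname{curl}(y^2\eta^\flat_x/\mu)$. On the surface $\boldsymbol\chi\cdot\mathbf n=\mu\eta^\sharp$, so the capillary term is $-\mathcal G$ up to $CY^2$. By (13) and (15), $\|\boldsymbol\chi\|_{H^1}\lesssim Y$ and $\|\boldsymbol\chi_t\|\lesssim Y+\mu V$. Hence
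$$R\frac d{dt}\int\mathbf v^*\cdot\boldsymbol\chi+\mathcal G\lesssim Y\big(Y+V+\|\nabla T^*\|\big)+\mu V^2 . \tag{21}$$
In this regime $\mu\to0$ and $|\int\mathbf v^*\cdot\boldsymbol\chi|\lesssim(\epsilon\delta)^{1/2}\mathcal E$.

Add (17), (18), the second inequality of (20), and a large fixed multiple of (21). If $M$ is small in terms of $K$, every term on the right except $CY^2$ is absorbed.

*Strong cooling.* Now $\phi=\Phi-j\eta^\flat$, $\mu=\mu_0b$ and $N/h=1+O(\delta)$. Both $j_x$ and $\bar Dj$ are $O(\epsilon\delta)$, and $\delta\|br\|\lesssim Y$. Equations (19) and (15) give
$$\big\|\phi_t+(\bar u\phi)_x+bN\phi/h\big\|\le b\,(CY+C_K\mu_0V).$$
By (14) and the choice of $c_*$,
$$\|h\bar Dr+N\omega\|\le CY+C_KV .$$
Moreover $\bar D\omega=b\bar Dr-c_*\bar D\eta^\flat$. If $\mu_0|c_*|\le1$, it follows that
$$\frac1b\frac d{dt}\|\phi\|^2+\|\phi\|^2\le CY^2+C_K\mu_0^2V^2,\qquad \frac1b\frac d{dt}\|\omega\|^2+\|\omega\|^2\le CY^2+C_KV^2 .$$
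Add $C_K/M$ times the first inequality and $C_KM$ times the second to (17) and (18). The coefficient of $V^2$ on the right is $C_K(M+\mu_0^2/M)$. It is absorbed if $M$ is small in terms of $K$ and $\mu_0\le M$.

In both regimes $\langle\eta\rangle_t=\langle k\rangle$ controls the mean. We have thus found a functional equivalent to $\mathcal E$ whose derivative is at most $C\epsilon\delta\,\mathcal E+C\epsilon^{-6}\mathcal D$. Gronwall's inequality proves (12).

### B. Inversion of the linear problem

We pass to the fixed strip $0<y<1$. Let $\gamma=\Gamma^3$ and $\partial=\partial_t+\gamma$, and extend functions by zero to $t<0$. The solution norm is the $L^2_t$ norm of
$$\|(\mathbf v,T)\|_{H^2}+\|\partial(\mathbf v,T)\|+\|\pi\|_{H^1}+\|\partial\eta\|_{H^{3/2}}+\Gamma\|\eta\|_{H^{5/2}} .$$
The data norm is the $L^2_t$ norm of
$$\|(\mathbf f,f_\theta)\|+\|d\|_{H^1}+\|\partial d\|_{-1}+\|k\|_{H^{3/2}}+\|(\mathbf G,G_\theta)\|_{H^{1/2}}+\|\partial^{1/4}(\mathbf G\cdot\mathbf t,G_\theta)\| .$$
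Here $\|\cdot\|_{-1}$ is dual to the $H^1$ functions that vanish on the surface. To each norm we add the same norm of the $x$ derivative. We call the resulting spaces $\mathbb E$ and $\mathbb F$.

We use one published estimate [13]. In a flat layer, for $\operatorname{Re}\lambda\ge1$, consider
$$R\lambda\mathbf v-\nabla\cdot\Sigma=\mathbf f,\qquad \nabla\cdot\mathbf v=d,$$
with $\mathbf v=0$ below and $\Sigma\mathbf e_z=\mathbf G$ above. This problem is uniquely solvable, and
$$|\lambda|\|\mathbf v\|+\|\mathbf v\|_{H^2}+\|\pi\|_{H^1}\lesssim\|\mathbf f\|+\|d\|_{H^1}+|\lambda|\|d\|_{-1}+\|\mathbf G\|_{H^{1/2}}+|\lambda|^{1/4}\|\mathbf G\| . \tag{22}$$
The last term is not needed for the normal part of $\mathbf G$, whose $H^1$ extension can be absorbed in $\pi$. The Neumann problem for $T$ obeys the corresponding classical estimate. We solve it first and include $\partial_xT_{\rm s}$ in $\mathbf G$.

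We must add surface tension uniformly in $\Gamma$. Let $\operatorname{Re}\lambda\ge\gamma$. Let $\mathbf w$ be the response to a unit normal stress of wavenumber $\alpha$, and $A$ its normal velocity at the surface. The kinematic condition is
$$(\lambda+\Gamma\alpha^2A)\hat\eta=\hat k+\hat v_2^0,$$
where $\mathbf v^0$ is the solution without surface tension.

The energy identity and Korn's inequality give $\operatorname{Re}A\gtrsim\|\mathbf w_z\|^2+(1+\alpha^2)\|\mathbf w\|^2$. The trace inequality then gives $|A|\le C_1/(1+|\alpha|)$. There are two cases.

- If $|\lambda|\ge2C_1\Gamma|\alpha|$, then $|\lambda+\Gamma\alpha^2A|\ge|\lambda|/2$.
- Otherwise $|\alpha|\gtrsim\Gamma^2$ and $|\lambda|\le\alpha^2$. Test the equation for $\mathbf w$ with a solenoidal field of unit normal trace, supported in a layer of thickness $1/|\alpha|$. This gives $\operatorname{Re}A\gtrsim1/|\alpha|$.

In both cases
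$$|\lambda+\Gamma\alpha^2A|\gtrsim|\lambda|+\Gamma(1+|\alpha|).$$
By (22) and Plancherel's theorem, the flat problem with $\partial$ in place of $\partial_t$ has a causal inverse $\mathbb F\to\mathbb E$. Its norm is bounded uniformly in $\Gamma$ and in depths between $1/2K$ and $2K$.

Now let $\mathcal L_\gamma=e^{-\gamma t}\mathcal Le^{\gamma t}$. Take a partition of unity $\sum\chi_i^2=1$ in $(x,t)$, with cells of size $\epsilon^{-1/2}$. Let $\mathcal L_i$ be the flat operator with the depth frozen in cell $i$.

The variation of the principal coefficients on a cell, and the commutators with $\chi_i$, have norm $\lesssim\epsilon^{1/2}$ from $\mathbb E$ to $\mathbb F$. The term $(u_{\rm s}\eta)_x$ has norm $\lesssim\Gamma^{-1}$, and all other terms have norm $\lesssim\gamma^{-1/2}$. Hence $\sum\chi_i\mathcal L_i^{-1}\chi_i$ is a two-sided approximate inverse, and $\mathcal L_\gamma^{-1}$ is uniformly bounded. In particular, $\mathcal L$ is invertible.

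Write $\mathcal L_\gamma=\mathcal L+\gamma\mathcal I$, where $\mathcal IW$ has only the components $(\mathbf f,f_\theta,k)=(R\mathbf v,T,\eta)$. If $\mathcal LW=\mathcal F$ and $W_1=\mathcal L_\gamma^{-1}\mathcal F$, then $\mathcal L(W-W_1)=\gamma\mathcal IW_1$. Estimate (12) applies to this equation. It bounds $(\mathbf v,T,\eta)$ in $L^2$ by a fixed power of $1/\epsilon$ times $\|\mathcal F\|_{\mathbb F}$.

Finally, $W=\mathcal L_\gamma^{-1}(\mathcal F+\gamma\mathcal IW)$. Interpolating $\|\mathcal IW\|_{\mathbb F}$ between this $L^2$ bound and $\|W\|_{\mathbb E}$ gives, after enlarging $n_0$,
$$\|\mathcal L^{-1}\|_{\mathbb F\to\mathbb E}\lesssim\epsilon^{-n_0}. \tag{23}$$
The exponent $n_0$ is independent of $n$ and $\tau_0$.

### C. The nonlinear problem

We map the approximate domain onto the true one by $z\mapsto z+\bar\eta$, using a smoothing extension as in Ref. [14]:
$$\bar\eta=y\exp\big[(y-1)(1-\partial_x^2)^{1/2}\big]\eta .$$
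The approximate fields are polynomials in $z$, so they are defined on the true domain. Let $\mathbf v,\pi,T$ be the pullbacks of the differences between the true and approximate fields. Then (1)–(3) become
$$\mathcal LW=\mathcal R+\mathcal N(W),\qquad \|\mathcal R\|_{\mathbb F}\lesssim\epsilon^{n-n_0}.$$
The residual $\mathcal R$ has no divergence component. Its jump at $t=0$ is allowed in $H^{1/4}_t$.

Apart from shifts of the residual, $\mathcal N$ is at least quadratic. For $W\in\mathbb E$ we have $\eta\in C_tH^3$, and $H^1_x$ is an algebra. The products are controlled as follows.

- **Bulk.** The factors $\bar\eta,\nabla\bar\eta,\nabla^2\bar\eta,\mathbf v,T$ lie in $L^\infty_{t,y}H^1_x$. They multiply $\nabla\pi$ and up to two derivatives of $\mathbf v,T$, which lie in $L^2_{t,y}H^1_x$. The factor $\bar\eta_t\in L^2_tL^\infty_yH^1_x$ multiplies $\nabla(\mathbf v,T)\in L^\infty_tL^2_yH^1_x$.
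- **Divergence.** Here $d=\bar\eta_xv_{1z}-\bar\eta_zv_{1x}=\nabla\cdot(-\bar\eta_zv_1,\bar\eta_xv_1)$. The first form controls $\nabla d$. The second controls $\|d_t\|_{-1}$, since the vector field vanishes on the plate.
- **Stress and heat flux.** The spatial norm $H^{3/2}_x$ is an algebra norm. The tangential and thermal conditions contain neither pressure nor curvature. Their coefficients lie in $C^{1/2}_tH^1_x$, and so multiply $H^{1/4}_tH^1_x$.
- **Kinematic condition.** The highest-order product is $\eta_xv_{1\rm s}$. Both factors are bounded and lie in $L^2_tH^{5/2}_x$.

The weights $\gamma$ and $\Gamma$ cost only fixed powers of $\epsilon$. Enlarging $n_0$ once more, we have for small $W,W'$
$$\|\mathcal N(W)-\mathcal N(W')\|_{\mathbb F}\lesssim\epsilon^{-n_0}\big(\|W\|_{\mathbb E}+\|W'\|_{\mathbb E}+\epsilon^n\big)\|W-W'\|_{\mathbb E}.$$
Take $n\ge4n_0+3$. By (23), the map $W\mapsto\mathcal L^{-1}(\mathcal R+\mathcal N(W))$ is a contraction on a ball of radius $C\epsilon^{n-2n_0}$. We have proved the following result.

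**Theorem.** *For each $K\ge2$ there is $c_K>0$ such that the following holds for $0<R,M\le c_K$, $b_0>0$ and $0\le s\le\infty$.*

*Take a smooth $L$-periodic solution on any finite interval $[0,\tau_0]$: of (8) with zero mean if $s<1/3$, or of (9) if $s\ge1/3$. Assume (11). Then, for all sufficiently large $\Gamma$, problem (1)–(3) has a strong solution on $0\le t\le\tau_0/(\epsilon\delta)$ with the same initial depth. Its depth $h_{\rm ex}$ satisfies*
$$\sup|h_{\rm ex}-1-\delta H|\le C\delta^2\qquad(s<\tfrac13),$$
$$\sup|h_{\rm ex}-m_\xi|\le C\epsilon/\delta\le C\epsilon^{1/2}\qquad(s\ge\tfrac13).$$
*The depth, velocity and temperature agree with the $n$th approximation up to $C\epsilon^{n-2n_0}$. The constant $C$ and the threshold for $\Gamma$ depend on the fixed parameters and on bounds for finitely many derivatives of the given solution.*

For strong cooling, (11) holds automatically with $K=2$ when $\Gamma$ is large.

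## V. The Insulated Layer

For $B=0$ we have $\nu=1$ and $\beta=0$, so (9) no longer contains $\Gamma$. It conserves $\int h\vartheta\,d\xi$, and direct differentiation gives
$$\frac d{d\tau}\int\frac{h_\xi^2}2\,d\xi=-\int\Big(\frac{3q^2}{h^3}+\frac{3q\vartheta_\xi}{2h}\Big)d\xi,\qquad \frac d{d\tau}\int\vartheta\,d\xi=-\int\frac{q\vartheta_\xi}h\,d\xi .$$
There is therefore a Lyapunov functional:
$$\mathcal H=\int\big[\tfrac12h_\xi^2+\tfrac32(h-1)\vartheta\big]d\xi,\qquad \frac{d\mathcal H}{d\tau}=-3\int\frac{q^2}{h^3}\,d\xi . \tag{24}$$

Suppose a solution exists for all $\tau\ge0$, with $h$ bounded away from zero and $h,\vartheta$ bounded in $C^5$. Its time translates converge in $C^4$, along subsequences, to solutions with constant $\mathcal H$, and hence with $q=0$.

For such a limit, $h$ and $\vartheta_\xi$ are independent of $\tau$, so $\vartheta_\tau$ is independent of $\xi$. Integrating $h\vartheta_\tau+J(h)_\xi=0$ over a period gives $\vartheta_\tau=0$. Then $J(h)$ is constant, and $h=1$.

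Thus *every bounded regular motion of the insulated system tends to the flat layer.* There are no nonflat traveling waves, periodic orbits or bounded chaotic states. Such a motion also has $\mathcal H\to0$, so it must start with $\mathcal H\ge0$. Yet the arbitrarily small data
$$h=1+\rho\cos\kappa\xi,\qquad \vartheta=-\rho\kappa^2\cos\kappa\xi$$
have $\mathcal H<0$. For these data, either the minimum depth approaches zero or the $C^5$ norm is unbounded.

We can also draw a conclusion for the full problem. Use $m$ as the coordinate and write $\xi=X(m,\tau)$, so that $h=1/X_m$. Then (9) reads
$$X_\tau=\tfrac13h^2(h\partial_m)^3h-\tfrac12h^2\vartheta_m,\qquad \vartheta_\tau=-J(h)_m .$$
For a mode $e^{i\kappa m+\lambda\tau}$, the determinant of the linearization is
$$\lambda^2+\tfrac13\kappa^4\lambda-\tfrac i2J'(1)\kappa^3 .$$
For every $\kappa\ne0$ one root has positive real part, and this root tends to zero as $|\kappa|\to\infty$. Let $\Lambda>0$ be the largest real part for $\kappa\in(2\pi/L)\mathbb Z$.

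On the line $\operatorname{Re}\lambda=3\Lambda/2$, the determinant has modulus $\gtrsim|\lambda|(|\lambda|+\kappa^4)$. By Plancherel's theorem with weight $e^{-3\Lambda\tau/2}$, sources in $L^2_\tau(H^k\times H^{k+1})$ produce solutions with
$$X-m\in L^2_\tau H^{k+4}\cap H^1_\tau H^k,\qquad \vartheta\in H^1_\tau H^{k+1}.$$
For fixed large $k$, the nonlinear terms are quadratic between these spaces. A contraction on a half-line $\tau\le\tau_1$, with $\tau_1$ sufficiently negative, gives a solution equal to the fastest mode plus a remainder $\lesssim e^{3\Lambda\tau/2}$. We choose $\tau_1$ so that $|h-1|\le1/4$ throughout, and $h\not\equiv1$ at $\tau_1$. Applying the theorem from an arbitrarily early time up to $\tau_1$ gives the following.

**Corollary.** *Let $B=0$ and $0<R,M\le c_2$, and fix $L$. There is $\eta_*>0$ with the following property. For every $\rho>0$ and all sufficiently large $\Gamma$, problem (1)–(3) has a solution of period $L\Gamma^{2/5}$ whose depth, velocity and temperature gradient start within $\rho$ of the return flow, and which reaches $\max|h-1|\ge\eta_*$ within a time $C_\rho\Gamma^{3/5}$.*

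## VI. Discussion

The crossover has a simple physical origin. The KS equation requires the surface temperature to relax, at the rate $b$, faster than a wave passes, at the rate $\epsilon$. Since $\epsilon=(b\Gamma)^{-1/2}$, this means $b^3\Gamma\gg1$.

With weaker cooling the liquid carries its temperature with it. Where the layer thickens, the isotherms are compressed in the same proportion, and the stronger surface stress balances the stronger backflow. The nonlinear steepening that saturates KS waves is then absent at leading order.

For $b=0$, (10) gives $\lambda\propto\alpha^{3/2}$ as $\alpha\to0$. This belongs to the linear problem posed in Ref. [2], and we claim no priority for it. The contributions here are the nonlinear system (9), the corrected equation (8), their justification, and the results of Sec. V.

The theorem concerns two-dimensional periodic motions about the flat return flow, over any finite number of growth times. The initial velocity and temperature are those supplied by the expansion, and end walls are not included. Some restriction on $R$ and $M$ is to be expected, since instabilities of finite wavelength appear at larger values [1,2]. We have not sought the best bound. The absence of bounded wave regimes is a statement about (9); the full problem might still saturate through structures shorter than $1/\epsilon$.

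In summary, long hydrothermal surface waves obey the KS equation, with nonlinear coefficient $2$, for $B\sim S^{-s}$ with $s<1/3$. For weaker cooling they obey the finite-amplitude system (9). On an insulated layer, large surface tension makes the waves longer and slower, but it does not keep them small.
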